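\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cst}{C$^*$}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\od}{\odot}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\Lambda}
\newcommand{\io}{\iota}
\newcommand{\vfi}{\varphi}
\newenvironment{demo}{\par\medskip\noindent\textbf{Proof :}\ \ }{\hfill\rule{2mm}{2mm}\par\bigskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{notation}[definition]{Notation}
\newtheorem{result}[definition]{Result}

\begin{document}

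\begin{center}
{\Large\bf \cst-valued weights without regularity.}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
Kustermans gave a construction procedure for \cst-valued weights, and a tensor product of such weights, under a regularity assumption. We give a procedure which produces all densely defined lower semi-continuous \cst-valued weights, and we prove both of his tensor product theorems for this whole class.

We also determine when the algebraic tensor product remains a core. This is the case for all pairs of weights with values in $M(B_1)$ and $M(B_2)$ if and only if $B_1$ or $B_2$ is finite dimensional. The obstruction is the failure of the approximation property for Banach spaces.

Finally, two questions of Kustermans are answered in the negative.

\section*{Introduction.}

The \cst-valued weights of Kustermans \cite{K} are unbounded completely positive mappings from a \cst-algebra $A$ into a multiplier algebra $M(B)$. They were designed to give a meaning to the slice $\io\ot\vfi$ in the left invariance of a Haar weight. The main results of \cite{K} are a procedure which builds a weight out of a prescribed KSGNS-construction, and the resulting theory of tensor products (theorems 8.11 and 8.24 of \cite{K}). Both depend on regularity, i.e.\ on the existence of a truncating net, a notion due to Verding \cite{Verd}.

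\medskip

Later work concentrated on ordinary weights. Kustermans and Vaes \cite{KV} treat $\io\ot\vfi$ for every densely defined lower semi-continuous weight $\vfi$. For the tensor product of two such weights they obtain a partial GNS-construction on the tensor product of the GNS-spaces. It is a full GNS-construction if one of the weights is KMS, and the algebraic tensor product is a core if both are; see also \cite{KMS} and the account in section 1.5 of \cite{KVD}. Masuda, Nakagami and Woronowicz study commutants and tensor products of Hilbert space valued GNS-maps in a separable setting (appendices B and E of \cite{MNW}). Our commutant is the Hilbert \cst-module version of theirs, and we claim no priority in the case of two ordinary weights on separable \cst-algebras. For general \cst-valued weights, we know of no tensor product theorem beyond those of \cite{K}.

\medskip

Section 1 contains the convergence result that takes over the role of the truncating net. In section 2 it gives a construction procedure whose hypothesis is both necessary and sufficient.

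\medskip

In section 3 we prove theorems 8.11 and 8.24 of \cite{K} for arbitrary lower semi-continuous \cst-valued weights (theorems \ref{tensor} and \ref{affiliated}). In particular, the KSGNS-module of $\vfi_1\ot\vfi_2$ is always the tensor product of the two KSGNS-modules.

\medskip

In \cite{K}, the tensor product is defined by closing the algebraic tensor product of the KSGNS-maps. Section 4 shows exactly for which range algebras this closure always gives the whole tensor product: one of them has to be finite dimensional (theorem \ref{core}). This covers the tensor product of an ordinary weight with any \cst-valued weight. For general range algebras the closure need not come from a lower semi-continuous weight at all.

\medskip

Two questions from \cite{K} are settled in section 5. There is a faithful, densely defined, lower semi-continuous weight which is not regular, as was suspected at the end of section 3 of \cite{K}. Moreover, the unbounded operators $\la(a)$ of remark 7.28 of \cite{K} can fail to be regular operators, even for a strongly regular weight.

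\bigskip

We close this introduction with our conventions, which are those of \cite{K}. The reference for Hilbert \cst-modules is \cite{Lan}. Inner products are linear in the first variable, and $|\xi|^2=\langle\xi,\xi\rangle$. The adjointable and the compact operators are denoted by $\cL$ and $\cK$. For a $^*$-homomorphism $\pi:A\to\cL(E)$, the commutant $\pi(A)'$ is taken in $\cL(E)$. Non-degenerate $^*$-homomorphisms and strict completely positive mappings are extended to multiplier algebras without change of notation. We write $\od$ for algebraic tensor products, and $\ot$ for minimal tensor products of \cst-algebras and exterior tensor products of modules. A set is total if its linear span is dense.

\section{The commutant of a KSGNS-map.}

In this section we recall the necessary terminology and prove the convergence result on which sections 2 and 3 rest. Let $A$ and $B$ be \cst-algebras.

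\begin{definition}
Let $E$ be a Hilbert \cst-module over $B$ and $\pi:A\to\cL(E)$ a non-degenerate $^*$-homomorphism.
\begin{enumerate}
\item A KSGNS-map is a linear mapping $\la$ from a dense left ideal $N$ of $A$ into $\cL(B,E)$ such that $\la(N)B$ is total in $E$ and $\la(xa)=\pi(x)\la(a)$ for $x\in A$, $a\in N$.
\item Its commutant is
\[
\la'=\{(S,v)\in\pi(A)'\times\cL(B,E)\mid S\la(a)=\pi(a)v\text{ for all }a\in N\}.
\]
\item A set $\cS\subseteq\pi(A)'\times\cL(B,E)$ is called ample if $\{S^*\xi\mid(S,v)\in\cS,\ \xi\in E\}$ is total in $E$.
\end{enumerate}
\end{definition}

The commutant is a left $\pi(A)'$-module. In a pair $(S,v)\in\la'$, the operator $S$ determines $v$.

Let $\cG$ be the set of strict completely positive mappings $\rho:A\to M(B)$ for which there is $T_\rho\in\cL(E)^+$ with $\|T_\rho\|<1$ and
\[
\rho(a_2^*a_1)=\la(a_2)^*T_\rho\la(a_1)\qquad(a_1,a_2\in N).
\]
We use the following facts from section 2 of \cite{K} (in particular propositions 2.5 and 2.13).
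\begin{itemize}
\item The completely positive order on $\cG$ is the order of the operators $T_\rho$, and $\cG$ is directed.
\item For $\rho\in\cG$ there is $v_\rho$ with $(T_\rho^{1/2},v_\rho)\in\la'$ and $\rho=v_\rho^*\pi(\cdot)v_\rho$.
\end{itemize}
Conversely, if $(S,v)\in\la'$ and $\|S\|<1$, then $\rho=v^*\pi(\cdot)v$ clearly belongs to $\cG$, with $T_\rho=S^*S$.

\medskip

A \cst-valued weight $\vfi$ is a linear mapping into $M(B)$, defined on the span $\cM_\vfi$ of a hereditary cone $\cM_\vfi^+\subseteq A^+$, such that $\sum_{i,j}b_j^*\vfi(a_j^*a_i)b_i\geq0$ for all finite families $b_i\in B$ and $a_i\in\cN_\vfi=\{a\in A\mid a^*a\in\cM_\vfi^+\}$. One has $\cM_\vfi=\operatorname{span}\cN_\vfi^*\cN_\vfi$. The KSGNS-construction $(E,\la,\pi)$ of $\vfi$ has domain $\cN_\vfi$ and satisfies $\vfi(a_2^*a_1)=\la(a_2)^*\la(a_1)$. The corresponding set $\cG$ is denoted by $\cG_\vfi$.

We call $\vfi$ \emph{lower semi-continuous} if it is densely defined, $\cM_\vfi^+$ consists exactly of the $x\in A^+$ for which $(\rho(x))_{\rho\in\cG_\vfi}$ converges strictly, and the limit is $\vfi(x)$. In that case $\pi$ is non-degenerate, $\la$ is a KSGNS-map and $T_\rho\to1$ strongly (\cite{K}, results 3.7 and 3.8). For densely defined weights with $B=\C$, this is the usual notion by the theorem of Combes \cite{Comb}.

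A \emph{truncating net} is a net $(u_i)$ in the unit ball of $M(A)$, converging strictly to $1$, with the following properties. First, $Nu_i\subseteq N$ and $\la(au_i)=S_i\la(a)$ for contractions $S_i\in\cL(E)$ which converge strongly to $1$. Secondly, there are strict completely positive mappings $\rho_i$ with $\rho_i(a_2^*a_1)=\la(a_2u_i)^*\la(a_1u_i)$. A lower semi-continuous weight is \emph{regular} if it has a truncating net, and \emph{strongly regular} if it has one in $A$.

\begin{lemma}\label{unit}
Let $\la$ be a KSGNS-map and $(S,v)\in\la'$. Then $\|S-ST_\rho^{1/2}\|\to0$ along $\cG$. Consequently, $\la'$ is ample $\Leftrightarrow$ $T_\rho\to1$ strongly.
\end{lemma}
\begin{demo}
Fix $n\in\N$ and multiply $(S,v)$ on the left by $\sqrt n\,(1+nSS^*)^{-1/2}$. The resulting element of $\la'$ gives $\eta\in\cG$ with $1-T_\eta=(1+nS^*S)^{-1}$. For $\rho\geq\eta$,
\[
S(1-T_\rho^{1/2})^2S^*\leq S(1-T_\rho)S^*\leq S(1+nS^*S)^{-1}S^*\leq\tfrac1n .
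\]
This proves the first statement. It gives $T_\rho^{1/2}S^*\xi\to S^*\xi$ for all $\xi\in E$. So ampleness implies that $T_\rho^{1/2}$, and hence $T_\rho$, converges strongly to $1$. The converse holds because $(T_\rho^{1/2},v_\rho)\in\la'$.
\end{demo}

The convergence in this lemma is in norm, so it can be used in several variables at once. Consider KSGNS-maps $\la_k$ with ample commutants, with data $A_k,B_k,E_k,\pi_k,\cG_k$ for $k=1,\ldots,n$. Let $A,B,E,\pi$ be the tensor products, and put
\[
\la_1'\ot\cdots\ot\la_n'=\{(S_1\ot\cdots\ot S_n,\ v_1\ot\cdots\ot v_n)\mid(S_k,v_k)\in\la_k'\}.
\]
The same notation will be used for other sets of pairs. For $\rho$ in the directed set $\cG_1\times\cdots\times\cG_n$, put $R_\rho=\bigotimes_kT_{\rho_k}^{1/2}$ and $v_\rho=\bigotimes_kv_{\rho_k}$. We also write $\rho$ for the mapping $\bigotimes_k\rho_k=v_\rho^*\pi(\cdot)v_\rho$. By the lemma, $R_\rho\to1$ strongly.

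\begin{proposition}\label{key}
For $a\in M(A)$ and $b\in B$, the following are equivalent.
\begin{enumerate}
\item The net $(b^*\rho(a^*a)b)_\rho$ converges in $B$.
\item The net $(\pi(a)v_\rho b)_\rho$ converges in $E$.
\item There is $\xi\in E$ such that $S\xi=\pi(a)vb$ for all $(S,v)\in\la_1'\ot\cdots\ot\la_n'$.
\end{enumerate}
In this case the two limits are $|\xi|^2$ and $\xi$.
\end{proposition}
\begin{demo}
Put $\xi_\rho=\pi(a)v_\rho b$ and $q_\rho=|\xi_\rho|^2=b^*\rho(a^*a)b$. Condition 3 gives $\xi_\rho=R_\rho\xi\to\xi$, and 2 implies 1.

Suppose that $q_\rho\to q$. The net $(q_\rho)$ is increasing, because tensor products of completely positive mappings are completely positive. So $q_\rho\leq q$. For $(S_k,v_k)\in\la_k'$ put
\[
L(S_1,\ldots,S_n)=\pi(a)(v_1\ot\cdots\ot v_n)b .
\]
The mapping $L$ is multilinear. If all $\|S_k\|<1$, then $|L(S_1,\ldots,S_n)|^2$ is one of the elements $q_\rho$. Hence
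\[
\|L(S_1,\ldots,S_n)\|\leq\|q\|^{1/2}\,\|S_1\|\cdots\|S_n\| .
\]
By lemma \ref{unit}, we therefore have
\begin{equation}\label{eqL}
(S_1\ot\cdots\ot S_n)\xi_\rho=L(S_1T_{\rho_1}^{1/2},\ldots,S_nT_{\rho_n}^{1/2})\longrightarrow L(S_1,\ldots,S_n).
\end{equation}
In particular $R_\eta\xi_\rho\to\xi_\eta$ for every fixed $\eta$. Since $(1-R_\eta)^2\leq1-R_\eta^2$,
\[
|\xi_\rho-R_\eta\xi_\rho|^2\leq q-|R_\eta\xi_\rho|^2\longrightarrow q-q_\eta .
\]
It follows that $\limsup_\rho\|\xi_\rho-\xi_\eta\|\leq\|q-q_\eta\|^{1/2}$. The right hand side can be made arbitrarily small, so $(\xi_\rho)$ is a Cauchy net. By (\ref{eqL}), its limit satisfies 3.
\end{demo}

\section{A construction procedure for lower semi-continuous \cst-valued weights.}

We will obtain a weight by solving a family of intertwining equations. Fix a Hilbert \cst-module $E$ over $B$, a non-degenerate $^*$-homomorphism $\pi:A\to\cL(E)$ and an ample set $\cS$.

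\begin{definition}
For $a\in M(A)$, let $\la_\cS(a)$ be the operator from within $B$ into $E$ whose graph is
\[
\{(b,\xi)\in B\oplus E\mid S\xi=\pi(a)vb\text{ for all }(S,v)\in\cS\}.
\]
Let $N_\cS$ be the set of $a\in A$ for which $\la_\cS(a)$ is everywhere defined.
\end{definition}

This set is a graph because $\cS$ is ample, and $\la_\cS(a)$ is closed and $B$-linear.

Suppose that $t=\la_\cS(a)$ is everywhere defined. Then $t$ is bounded by the closed graph theorem, so $D(t^*)$ is closed. The equation $\langle tb,S^*\xi\rangle=\langle b,v^*\pi(a^*)\xi\rangle$ shows that $D(t^*)$ is dense. Hence $t\in\cL(B,E)$.

It is immediate that $N_\cS$ is a left ideal on which $\la_\cS$ is linear, and that $\la_\cS(xa)=\pi(x)\la_\cS(a)$ for $x\in A$, $a\in N_\cS$.

\begin{theorem}\label{construction}
Suppose that $N_\cS$ is dense in $A$ and that $\la_\cS(N_\cS)B$ is total in $E$. Let $\la$ be the restriction of $\la_\cS$ to $N_\cS$. Then there is a unique lower semi-continuous \cst-valued weight $\vfi$ with KSGNS-construction $(E,\la,\pi)$. We say that $\cS$ defines $\vfi$.

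Conversely, every lower semi-continuous \cst-valued weight is defined by the commutant of its KSGNS-map.
\end{theorem}
\begin{demo}
The mapping $\la$ is a KSGNS-map and $\cS\subseteq\la'$. So $\la'$ is ample and $N_{\la'}\subseteq N_\cS$. The opposite inclusion holds by the definition of $\la'$. Consider
\[
P=\{x\in A^+\mid(b^*\rho(x)b)_{\rho\in\cG}\text{ converges for every }b\in B\}.
\]
This is a hereditary cone, and it consists of the $x\in A^+$ for which $(\rho(x))$ converges strictly (\cite{K}, lemmas 4.1 and 9.5). Proposition \ref{key} with $n=1$ gives
\begin{equation}\label{eqN}
N_{\la'}=\{a\in A\mid a^*a\in P\}.
\end{equation}
Define $\vfi$ on $\operatorname{span}P$ as the strict limit of the mappings $\rho\in\cG$. For $a_1,a_2\in N_\cS$, lemma \ref{unit} gives
\[
\vfi(a_2^*a_1)=\lim_\rho\la(a_2)^*T_\rho\la(a_1)=\la(a_2)^*\la(a_1).
\]
So $\vfi$ is a \cst-valued weight with KSGNS-construction $(E,\la,\pi)$. Then $\cG_\vfi=\cG$, and $\vfi$ is lower semi-continuous by its definition. Uniqueness is clear.

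If we start instead from a lower semi-continuous weight $\vfi$, then $\la'$ is ample by lemma \ref{unit}, and $P=\cM_\vfi^+$. So (\ref{eqN}) says that $N_{\la'}=\cN_\vfi$.
\end{demo}

\begin{corollary}\label{extension}
A KSGNS-map $\la$ extends to the KSGNS-map of a lower semi-continuous \cst-valued weight, with the same $E$ and $\pi$, if and only if $\la'$ is ample. In that case $\la'$ defines the smallest such extension.
\end{corollary}
\begin{demo}
If $\la'$ is ample, then $\la_{\la'}$ extends $\la$ and the theorem applies. If $\Gamma$ is any extension of the required kind, then $\Gamma'\subseteq\la'$. So $\la'$ is ample and $N_{\la'}\subseteq N_{\Gamma'}=D(\Gamma)$.
\end{demo}

\begin{remark}\rm
This contains the procedure of section 6 of \cite{K}. There $\la$ is closed for the norm topology on $A$ and the strong topology on $\cL(B,E)$, and has a truncating net. One has pairs $(S_i,w_i)\in\la'$ such that $au_i\in N$ and $\la(au_i)=\pi(a)w_i$ for all $a\in A$ (\cite{K}, 6.2 and 6.3). So $\la'$ is ample. For $a\in N_{\la'}$ we get $\la(au_i)=S_i\la_{\la'}(a)\to\la_{\la'}(a)$ strongly, whence $a\in N$.
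\end{remark}

\begin{notation}\label{notation}\rm
Let $\vfi$ be lower semi-continuous with KSGNS-construction $(E,\la,\pi)$. For every $a\in M(A)$ we write $\la(a)=\la_{\la'}(a)$. We denote by $\overline{\cN}_\vfi$, $\tilde{\cN}_\vfi$ and $\hat{\cN}_\vfi$ the sets of $a\in M(A)$ for which $\la(a)$ is, respectively, everywhere defined, densely defined, and a regular operator in the sense of \cite{Lan}.
\end{notation}

By proposition \ref{key}, this agrees with the notation of sections 4 and 7 of \cite{K}. The extension of $\vfi$ to the multiplier algebra has domain $\overline{\cM}_\vfi=\operatorname{span}\overline{\cN}_\vfi^{\,*}\,\overline{\cN}_\vfi$ and is again given by $\vfi(a_2^*a_1)=\la(a_2)^*\la(a_1)$. Here $a^*a\in\overline{\cM}_\vfi^+$ if and only if $a\in\overline{\cN}_\vfi$.

\begin{result}\label{multiplier}
Suppose that $\cS$ defines $\vfi$ and let $a\in M(A)$. Then $\la(a)\subseteq\la_\cS(a)$. Moreover, $a\in\overline{\cN}_\vfi$ $\Leftrightarrow$ $\la_\cS(a)$ is everywhere defined.
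\end{result}
\begin{demo}
The inclusion and the implication from left to right follow from $\cS\subseteq\la'$. Let $t=\la_\cS(a)$ be everywhere defined. For $e\in A$ we have $ea\in N_\cS$ and $\la(ea)=\pi(e)t$. So $\pi(e)St=\pi(e)\pi(a)v$ for all $(S,v)\in\la'$. Since $\pi$ is non-degenerate, $\la(a)=t$.
\end{demo}

\section{The tensor product of lower semi-continuous \cst-valued weights.}

Throughout this section, $\vfi_k$ is a lower semi-continuous \cst-valued weight from $A_k$ into $M(B_k)$ with KSGNS-construction $(E_k,\la_k,\pi_k)$, for $k=1,2$. We put
\[
A=A_1\ot A_2,\qquad B=B_1\ot B_2,\qquad E=E_1\ot E_2,\qquad\pi=\pi_1\ot\pi_2 .
\]

The module $E$ lies isometrically in the minimal tensor product of the linking algebras $\cK(B_k\oplus E_k)$. Hence every bounded linear functional $f\in E_2^*$ has a bounded slice map $\io\ot f:E\to E_1$, and these maps separate the points of $E$. For $c\in A$ and $\xi_k\in E_k$ we have
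\begin{equation}\label{eqslice}
(\io\ot f)\bigl(\pi(c)(\xi_1\ot\xi_2)\bigr)=\pi_1(c_1)\xi_1,
\quad\text{where }c_1=\bigl(\io\ot f(\pi_2(\cdot)\xi_2)\bigr)(c)\in A_1 ,
\end{equation}
as one checks on elementary tensors $c$. All of this, and the next lemma, also holds with the two factors interchanged.

\begin{lemma}\label{slice}
Let $\cS_1$ define $\vfi_1$. Consider $c\in A$, $t\in\cL(B,E)$ and $(S_2,v_2)\in\la_2'$ such that
\begin{equation}\label{eqprod}
(S_1\ot S_2)t=\pi(c)(v_1\ot v_2)
\end{equation}
for all $(S_1,v_1)\in\cS_1$. Take $f\in E_2^*$ and $b_2\in B_2$, and define $c_1$ as in (\ref{eqslice}) with $\xi_2=v_2b_2$. Then $c_1\in\cN_{\vfi_1}$ and
\[
\la_1(c_1)b_1=(\io\ot fS_2)\bigl(t(b_1\ot b_2)\bigr)\qquad(b_1\in B_1).
\]
Moreover, (\ref{eqprod}) holds for all $(S_1,v_1)\in\la_1'$.
\end{lemma}
\begin{demo}
Evaluating (\ref{eqprod}) at $b_1\ot b_2$ and applying $\io\ot f$ turns it into
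\[
S_1\,(\io\ot fS_2)\bigl(t(b_1\ot b_2)\bigr)=\pi_1(c_1)v_1b_1 .
\]
Because $\cS_1$ defines $\vfi_1$, this is the first statement. That statement gives the last equation for all $(S_1,v_1)\in\la_1'$. Now let $f$, $b_1$ and $b_2$ vary.
\end{demo}

\begin{theorem}\label{tensor}
The set $\la_1'\ot\la_2'$ defines a lower semi-continuous \cst-valued weight $\vfi=\vfi_1\ot\vfi_2$ from $A$ into $M(B)$, with the following properties.
\begin{enumerate}
\item Its KSGNS-construction is $(E_1\ot E_2,\la,\pi_1\ot\pi_2)$, where $\la$ extends $\la_1\od\la_2$.
\item An element $c\in M(A)^+$ belongs to $\overline{\cM}_\vfi^+$ $\Leftrightarrow$ the net $(d^*(\rho_1\ot\rho_2)(c)d)_{\rho\in\cG_{\vfi_1}\times\cG_{\vfi_2}}$ converges for every $d\in B$.
\item For $c\in\overline{\cM}_\vfi$, the net $((\rho_1\ot\rho_2)(c))_{\rho\in\cG_{\vfi_1}\times\cG_{\vfi_2}}$ converges strictly to $\vfi(c)$.
\item If $\cS_k$ defines $\vfi_k$ for $k=1,2$, then $\cS_1\ot\cS_2$ defines $\vfi$.
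\end{enumerate}
\end{theorem}
\begin{demo}
A tensor product of ample sets is ample. For $\cS=\la_1'\ot\la_2'$, the mapping $\la_\cS$ extends $\la_1\od\la_2$. So theorem \ref{construction} applies, and it gives $\vfi$ and statement 1. Statement 2 follows from result \ref{multiplier} and proposition \ref{key}, with $n=2$ and $a=c^{1/2}$. For $c_1,c_2\in\overline{\cN}_\vfi$ we have
\[
(\rho_1\ot\rho_2)(c_2^*c_1)=\la(c_2)^*(T_{\rho_1}\ot T_{\rho_2})\la(c_1),
\]
which converges strictly to $\vfi(c_2^*c_1)$. This proves 3.

For 4, notice that $\cS_1\ot\cS_2\subseteq\cS$, so $N_\cS\subseteq N_{\cS_1\ot\cS_2}$. Take $c\in N_{\cS_1\ot\cS_2}$ and put $t=\la_{\cS_1\ot\cS_2}(c)$. Lemma \ref{slice} extends (\ref{eqprod}) from $\cS_1\ot\cS_2$ to $\la_1'\ot\cS_2$. The same lemma in the other variable extends it to $\la_1'\ot\la_2'$. So $c\in N_\cS$ and $\la(c)=t$.
\end{demo}

Statements 2 and 3 determine $\vfi$. For regular weights they are theorem 8.11 of \cite{K}, so in that case our tensor product is the one of Kustermans. We write $\la_1\ot\la_2$ for $\la$.

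\begin{corollary}
The tensor product of lower semi-continuous \cst-valued weights is associative.
\end{corollary}

Indeed, by statement 4, both bracketings of $\vfi_1\ot\vfi_2\ot\vfi_3$ are defined by $\la_1'\ot\la_2'\ot\la_3'$.

\medskip

We turn to unbounded values. If $t_1,t_2$ are regular operators, then the closure $t_1\ot t_2$ of $t_1\od t_2$ is regular and $(t_1\ot t_2)^*=t_1^*\ot t_2^*$ (\cite{Lan}, chapter 10). Applied to the adjoints, this gives $(t_1^*\od t_2^*)^*=t_1\ot t_2$. Notice also that for $a\in\tilde{\cN}_{\vfi_k}$ the operator $\la_k(a)^*$ is densely defined, since its domain contains $S^*E_k$ for all $(S,v)\in\la_k'$.

\begin{theorem}\label{affiliated}
Let $a_k\in\tilde{\cN}_{\vfi_k}$ and $t_k=\la_k(a_k)$. Then
\[
t_1\od t_2\ \subseteq\ (\la_1\ot\la_2)(a_1\ot a_2)\ \subseteq\ (t_1^*\od t_2^*)^* .
\]
In particular, if $a_k\in\hat{\cN}_{\vfi_k}$ for $k=1,2$, then $a_1\ot a_2\in\hat{\cN}_{\vfi_1\ot\vfi_2}$ and
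\[
(\la_1\ot\la_2)(a_1\ot a_2)=\la_1(a_1)\ot\la_2(a_2).
\]
\end{theorem}
\begin{demo}
For a state $\theta$ on $B_k$ and an element $\eta$ of a Hilbert $B_k$-module, write $\theta_\eta=\theta(\langle\,\cdot\,,\eta\rangle)$.
\begin{enumerate}
\item Fix $(S,v)\in\la'$. We claim that
\begin{equation}\label{eqelem}
S\bigl(\la_1(x_1)b_1\ot\la_2(x_2)b_2\bigr)=\pi(x_1\ot x_2)\,v(b_1\ot b_2)
\end{equation}
for all $x_k\in M(A_k)$ and $b_k\in D(\la_k(x_k))$. This will give the first inclusion. We know (\ref{eqelem}) when $x_k\in\cN_{\vfi_k}$ for both $k$.

Fix $x_2,b_2$ such that (\ref{eqelem}) holds for all $x_1\in\cN_{\vfi_1}$ and $b_1\in B_1$, and put $\xi_2=\la_2(x_2)b_2$. For a state $\theta$ on $B_2$ and $\eta\in E_2$, define
\[
S_1\xi=(\io\ot\theta_\eta)\bigl(S(\xi\ot\xi_2)\bigr),\qquad
v_1b=(\io\ot\theta_\eta)\bigl(\pi(1\ot x_2)v(b\ot b_2)\bigr).
\]
We have $\langle(\io\ot\theta_\eta)\zeta,\xi\rangle=(\io\ot\theta)(\langle\zeta,\xi\ot\eta\rangle)$. So the maps $\io\ot\theta_\eta$ separate points, and $S_1$ has the adjoint $\xi\mapsto(\io\ot\theta_{\xi_2})(S^*(\xi\ot\eta))$. In the same way $v_1$ is adjointable. Clearly $S_1\in\pi_1(A_1)'$, and our assumption gives $(S_1,v_1)\in\la_1'$.

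By notation \ref{notation}, we get $S_1\la_1(x_1)b_1=\pi_1(x_1)v_1b_1$ for all $x_1\in M(A_1)$ and $b_1\in D(\la_1(x_1))$. Letting $\theta$ and $\eta$ vary, we obtain (\ref{eqelem}) for these $x_1,b_1$. So (\ref{eqelem}) holds whenever $x_2\in\cN_{\vfi_2}$. The same argument in the other variable proves the claim.

\item Let $(d,\zeta)$ belong to the graph of $\la(a_1\ot a_2)$. Then
\[
(S_1\ot S_2)\zeta=\bigl(\pi_1(a_1)v_1\ot\pi_2(a_2)v_2\bigr)d\qquad\text{for all }(S_k,v_k)\in\la_k' .
\]
Slicing with $f\in E_2^*$ shows that the pair $\bigl((\io\ot f\pi_2(a_2)v_2)d,\ (\io\ot fS_2)\zeta\bigr)$ lies in the graph of $t_1$.

Take $\eta_1\in D(t_1^*)$ and a state $\theta$ on $B_1$. Put $\zeta_2=(\theta_{\eta_1}\ot\io)\zeta$ and $d_2=(\theta_{t_1^*\eta_1}\ot\io)d$. Since $\theta_{\eta_1}(t_1b)=\theta_{t_1^*\eta_1}(b)$ for $b\in D(t_1)$, we find that $f(S_2\zeta_2)=f(\pi_2(a_2)v_2d_2)$. This holds for all $f$ and all $(S_2,v_2)\in\la_2'$, so $(d_2,\zeta_2)$ lies in the graph of $t_2$. For $\eta_2\in D(t_2^*)$ we conclude that
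\[
(\theta\ot\io)(\langle\zeta,\eta_1\ot\eta_2\rangle)=\langle\zeta_2,\eta_2\rangle=\langle d_2,t_2^*\eta_2\rangle
=(\theta\ot\io)(\langle d,t_1^*\eta_1\ot t_2^*\eta_2\rangle).
\]
As $\theta$ is arbitrary, the second inclusion follows.
\end{enumerate}
\end{demo}

For regular weights, the last statement is theorem 8.24 of \cite{K}. It concerns elementary tensors only. We do not claim an extension of propositions 8.20 and 8.21 of \cite{K}, which deal with arbitrary elements of $\tilde{\cN}_{\vfi_1\ot\vfi_2}$.

\section{The algebraic tensor product as a core.}

We keep the notation of section 3. The pair $(\vfi_1,\vfi_2)$ is said to have the \emph{core property} if $\cN_{\vfi_1}\od\cN_{\vfi_2}$ is a core for $\la:\cN_\vfi\to\cL(B,E)$, for the norm topology on $A$ and the strong topology on $\cL(B,E)$. Pairs of regular weights have this property by section 8 of \cite{K}.

\medskip

For the positive result, we localize to Hilbert spaces as in section 6 of \cite{K} and in \cite{KL}. There we can use the truncating nets in the bidual which are provided by the appendix.

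\begin{proposition}\label{positive}
If $B_1$ is finite dimensional, then $(\vfi_1,\vfi_2)$ has the core property.
\end{proposition}
\begin{demo}
Take $c\in\cN_\vfi$ and put $t=\la(c)$. By Cohen factorization, every finite subset of $B=B_1\od B_2$ lies in $dB$ for some $d=1\ot b$ with $b\in B_2$. So it suffices to show, for each such $d$, that $(c,td)$ is in the norm closure of $\{(y,\la(y)d)\mid y\in\cN_{\vfi_1}\od\cN_{\vfi_2}\}$. Consider $f\in A^*$ and $g\in E^*$ such that
\begin{equation}\label{eqHB}
f(y)=g(\la(y)d)\qquad(y\in\cN_{\vfi_1}\od\cN_{\vfi_2}).
\end{equation}
By the Hahn--Banach theorem, we have to prove that $f(c)=g(td)$.
\begin{enumerate}
\item Extend $g$ to $\cK(B\oplus E)$ and write it as a coefficient of a representation. The Cauchy--Schwarz inequality then gives $\theta\in B_+^*$ with $|g(\xi)|^2\leq\theta(|\xi|^2)$ for all $\xi\in E$.

Embed $B_1$ unitally in $M_m(\C)$. Averaging over conjugation by the $m^2$ Weyl unitaries shows that $x\leq m\,(1\ot(\operatorname{Tr}\ot\io)(x))$ for $x\in B^+$. Hence $\theta\leq\theta_1\ot\theta_2$, where $\theta_1=m\operatorname{Tr}$ and $\theta_2=\theta(1\ot\cdot\,)$.

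Let $H_k$ be the Hilbert space obtained from $E_k$ and the form $\theta_k(\langle\cdot,\cdot\rangle)$, with canonical map $j_k:E_k\to H_k$. Adjointable operators on $E_k$ act on $H_k$, and we keep their names. Because $\theta_1$ is faithful and $B_1$ is finite dimensional, $j_1$ is a linear homeomorphism. The map $j=j_1\ot j_2:E\to H_1\ot H_2$ satisfies $\|j\xi\|^2=(\theta_1\ot\theta_2)(|\xi|^2)$. So $g=\langle j(\cdot),\eta\rangle$ for some $\eta\in H_1\ot H_2$. Put
\[
\zeta=j(td),\qquad\Gamma_1(a)=j_1(\la_1(a)1),\qquad\Gamma_2(a)=j_2(\la_2(a)b),
\]
where $\Gamma_k$ has domain $\cN_{\vfi_k}$. Each $\Gamma_k$ is closable, since $T_\rho^{1/2}\Gamma_k$ is bounded for $\rho\in\cG_{\vfi_k}$ and $T_\rho^{1/2}\to1$ strongly on $H_k$.

\item Let $U_k$ be bounded operators on $H_k$ and let $w_k\in H_k$ be such that $U_k\Gamma_k(a)=\pi_k(a)w_k$ for $a\in\cN_{\vfi_k}$. We claim that
\begin{equation}\label{eqU}
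(U_1\ot U_2)\zeta=\pi(c)(w_1\ot w_2).
\end{equation}
Take $(S_1,v_1)\in\la_1'$ and $h\in H_1^*$, and put $\xi_1=j_1(v_11)$. By lemma \ref{slice} with the factors interchanged, the element $c_2=(h(\pi_1(\cdot)\xi_1)\ot\io)(c)$ belongs to $\cN_{\vfi_2}$ and $\Gamma_2(c_2)=(hS_1\ot\io)\zeta$. Applying $U_2$ and letting $h$ vary, we get
\[
(S_1\ot U_2)\zeta=\pi(c)\bigl(j_1(v_11)\ot w_2\bigr).
\]
Now take $h\in H_2^*$. Put $c_1=(\io\ot h(\pi_2(\cdot)w_2))(c)$ and $\xi=j_1^{-1}((\io\ot hU_2)\zeta)$. The last equation gives $S_1\xi=\pi_1(c_1)v_11$ for all $(S_1,v_1)\in\la_1'$. So the domain of $\la_1(c_1)$ is a right ideal containing $1$. By theorem \ref{construction}, $c_1\in\cN_{\vfi_1}$, and $\Gamma_1(c_1)=(\io\ot hU_2)\zeta$. Applying $U_1$ and letting $h$ vary proves (\ref{eqU}).

\item Write $f=\langle\kappa(\cdot)\alpha,\beta\rangle$ for a non-degenerate representation $\kappa$ of $A$. Let $\kappa_k$ be the normal extension to $A_k^{**}$ of the restriction of $\kappa$ to the $k$-th factor. Apply (\ref{eqHB}) to $y=x(u\ot u')$, with $x\in A_1\od A_2$, $u\in\cN_{\vfi_1}$ and $u'\in\cN_{\vfi_2}$, and let $x$ tend to $c$. We obtain
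\[
\langle\kappa(c)\kappa_1(u)\kappa_2(u')\alpha,\beta\rangle=\langle\pi(c)(w\ot w'),\eta\rangle
\]
for $(u,w)$ in the graph of $\Gamma_1$ and $(u',w')$ in the graph of $\Gamma_2$. Both sides are separately weak$^*$ continuous in these two pairs. So the equation holds on the weak$^*$ closures of the graphs in $A_k^{**}\oplus H_k$.

Apply lemma \ref{bidual} to $\Gamma_1$ and $\Gamma_2$, and call the resulting nets $(u_i,w_i,U_i)$ and $(u_l',w_l',U_l')$. By (\ref{eqU}),
\[
\langle\kappa(c)\kappa_1(u_i)\kappa_2(u_l')\alpha,\beta\rangle=\langle(U_i\ot U_l')\zeta,\eta\rangle .
\]
Taking the limit first in $i$ and then in $l$ gives $f(c)=\langle\zeta,\eta\rangle=g(td)$.
\end{enumerate}
\end{demo}

\begin{corollary}
Let $\vfi_1$ be an ordinary densely defined lower semi-continuous weight. Then $(\vfi_1,\vfi_2)$ has the core property for every lower semi-continuous \cst-valued weight $\vfi_2$. This applies in particular to the slice $\vfi_1\ot\io$. If $\vfi_2$ is also an ordinary weight, then the GNS-space of $\vfi_1\ot\vfi_2$ is the tensor product of the GNS-spaces, and $\cN_{\vfi_1}\od\cN_{\vfi_2}$ is a core for its GNS-map.
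\end{corollary}

In the rest of this section we show that finite dimensionality cannot be weakened. We need a supply of weights with values in a given \cst-algebra $B$.

Let $H$ be a Hilbert space and $(f_j)_{j\in J}$ a family of non-zero vectors in $H$. Let $(g_j)_{j\in J}$ be pairwise orthogonal positive elements of norm one in $B$. Let $\cK(H)$ act on the first factor in
\[
\bigoplus_{j\in J}H\ot\overline{g_jB}.
\]
Denote the projection on the $j$-th summand by $P_j$, and put $v_jb=f_j\ot g_jb$. We call $\cS=\{(P_j,v_j)\mid j\in J\}$ the \emph{diagonal set} of these data. It is ample. The tensor product of two diagonal sets is the diagonal set of the tensor products of their data.

\begin{lemma}\label{diagonal}
Let $\cS$ be a diagonal set and $a\in\cK(H)$. Then
\[
(\|af_j\|)_j\in c_0(J)\ \Rightarrow\ a\in N_\cS\ \Rightarrow\ (\|af_j\|)_j\in\ell^\infty(J).
\]
If $V=\{\xi\in H\mid(\langle f_j,\xi\rangle)_j\in c_0(J)\}$ is dense in $H$, then $\cS$ defines a lower semi-continuous \cst-valued weight.
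\end{lemma}
\begin{demo}
By definition, $\la_\cS(a)b=(af_j\ot g_jb)_j$ whenever this family belongs to the direct sum. If $(\|af_j\|)\in c_0(J)$, then $\sum_j\|af_j\|^2g_j^2$ converges in norm by orthogonality, so $a\in N_\cS$. If $a\in N_\cS$, then $\|af_j\|=\|P_j\la_\cS(a)\|\leq\|\la_\cS(a)\|$.

Suppose that $V$ is dense. The operators $a=\langle\,\cdot\,,\xi\rangle\eta$ with $\xi\in V$, $\eta\in H$ belong to $N_\cS$ and are total in $\cK(H)$. The vectors $\la_\cS(a)g_jb=\langle f_j,\xi\rangle\,\eta\ot g_j^2b$ are total in the $j$-th summand. So theorem \ref{construction} applies.
\end{demo}

The link between slice map problems and the approximation property goes back to Grothendieck; see \cite{Kr} for operator algebras. We use the negative solution of the approximation problem \cite{En} in the matrix form due to Davie (\cite{Dav}; theorem 2.d.3 of \cite{LT}):

\begin{quote}
There is a scalar matrix $m=(m_{ij})_{i,j\in\N}$ with rows in $c_0$ such that $\sum_i\max_j|m_{ij}|<\infty$, $m^2=0$ and $\sum_im_{ii}\neq0$.
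\end{quote}

Choose a summable sequence $\mu_i>0$ with $\mu_i^{-1}\max_j|m_{ij}|\to0$, and put $z_{ij}=m_{ij}/\mu_i$. Then $z\in c_0(\N^2)$. Let $W_1\subseteq c_0$ be the closed span of the columns of $z$, and $W_2\subseteq c_0$ the closed span of its rows. Since $m^2=0$, we have
\begin{equation}\label{eqDavie}
\sum_i\mu_ix_iy_i=0\quad(x\in W_1,\ y\in W_2),\qquad\text{whereas}\qquad\sum_i\mu_iz_{ii}\neq0 .
\end{equation}
Let $K$ be the Hilbert space of sequences $x$ with $\sum_i2^{-i}|x_i|^2<\infty$. Let $K_k$ be the closure of $W_k$ in $K$, and let $H_k=K_k^*$ be the dual Hilbert space. The matrix $z$ is an element of $K\ot K$ with columns in $K_1$ and rows in $K_2$. So $z\in K_1\ot K_2$.

\begin{lemma}\label{functionals}
There are numbers $\lambda_n>0$ with $\lambda_n\to\infty$ and elements $f_n^k\in H_k$ ($n\in\N$, $k=1,2$) such that
\begin{enumerate}
\item $f_{2i}^k(x)=\lambda_{2i}x_i$ for $x\in K_k$;
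\item $f_n^k(x)\to0$ for all $x$ in a dense subspace of $K_k$;
\item if $x\in K_k$ and $\sup_n|f_n^k(x)|<\infty$, then $x\in W_k$;
\item $\bigl((f_n^1\ot f_r^2)(z)\bigr)_{n,r}$ belongs to $c_0(\N^2)$.
\end{enumerate}
\end{lemma}
\begin{demo}
Take a sequence $(y_i^k)_i$ in the unit ball of $W_k^\perp\subseteq\ell^1$, every tail of which is dense in that ball. Let $l_{2i-1}^k$ be a finitely supported element of the unit ball of $\ell^1$ within distance $1/i$ of $y_i^k$. Let $l_{2i}^k$ be the $i$-th coordinate functional. For an arbitrary scalar sequence $x$, we then have
\begin{equation}\label{eqW}
l_n^k(x)\to0\quad\Leftrightarrow\quad x\in W_k .
\end{equation}
Indeed, the even terms tend to $0$ exactly when $x\in c_0$. For $x\in c_0$, the odd terms tend to $0$ exactly when $x$ is annihilated by $W_k^\perp$.

Put $\delta_n^1=\sup_j|l_n^1(z_{\cdot j})|$ and $\delta_n^2=\sup_i|l_n^2(z_{i\cdot})|$. The columns and the rows of $z$ tend to $0$ in norm, so (\ref{eqW}) gives $\delta_n^k\to0$. Define
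\[
\lambda_n=(\delta_n^1+\delta_n^2+\tfrac1n)^{-1/4},\qquad f_n^k=\lambda_n\,l_n^k|_{K_k}.
\]
Property 1 is clear, and 3 follows from (\ref{eqW}). Since $\lambda_n\delta_n^k\to0$, property 2 holds on the span of the columns ($k=1$) or of the rows ($k=2$). Finally,
\[
|(l_n^1\ot l_r^2)(z)|\leq\min(\delta_n^1,\delta_r^2)\leq(\delta_n^1\delta_r^2)^{1/2}\leq(\lambda_n\lambda_r)^{-2},
\]
which gives 4.
\end{demo}

\begin{theorem}\label{core}
For \cst-algebras $B_1$ and $B_2$, the following are equivalent.
\begin{enumerate}
\item Every pair of lower semi-continuous \cst-valued weights with values in $M(B_1)$ and $M(B_2)$ has the core property.
\item At least one of $B_1$, $B_2$ is finite dimensional.
\end{enumerate}
\end{theorem}
\begin{demo}
By proposition \ref{positive} and symmetry, 2 implies 1. Suppose that both algebras are infinite dimensional. Then $B_k$ has an infinite dimensional commutative \cst-subalgebra. So it contains a sequence $(g_n^k)$ of pairwise orthogonal positive elements of norm one.

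Let $\cS_k$ be the diagonal set of $(f_n^k)$ and $(g_n^k)$, where the indices with $f_n^k=0$ are omitted. By lemma \ref{diagonal} and lemma \ref{functionals}.2, it defines a lower semi-continuous weight $\vfi_k$ on $\cK(H_k)$. By theorem \ref{tensor}.4, the weight $\vfi=\vfi_1\ot\vfi_2$ on $A=\cK(H_1\ot H_2)$ is defined by the diagonal set $\cS_1\ot\cS_2$.

Fix unit vectors $\xi_k\in H_k$. For $y\in A$, define $Z(y)\in K_1\ot K_2$ by
\[
f(Z(y))=\langle yf,\xi_1\ot\xi_2\rangle\qquad(f\in H_1\ot H_2).
\]
Put $d_k=\sum_n\lambda_n^{-1}g_n^k\in B_k$ and $d=d_1\ot d_2$. For $y\in\cN_\vfi$, the component of $\la(y)d$ with index $(2i,2i)$ has norm $\lambda_{2i}^{-2}\|y(f_{2i}^1\ot f_{2i}^2)\|$. So lemma \ref{functionals}.1 gives $|Z(y)_{ii}|\leq\|\la(y)d\|$; if this index was omitted, then $Z(y)_{ii}=0$. Hence
\[
\Phi(y)=\sum_i\mu_iZ(y)_{ii}
\]
is a linear functional on $\cN_\vfi$ with $|\Phi(y)|\leq\|\mu\|_1\,\|\la(y)d\|$.

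Let $a_k\in\cN_{\vfi_k}$. Then $Z(a_1\ot a_2)=x^1\ot x^2$, where $f(x^k)=\langle a_kf,\xi_k\rangle$ for $f\in H_k$. By lemma \ref{diagonal} the sequence $(f_n^k(x^k))_n$ is bounded, so $x^k\in W_k$. By (\ref{eqDavie}), $\Phi$ vanishes on $\cN_{\vfi_1}\od\cN_{\vfi_2}$.

On the other hand, consider the rank one operator $c:f\mapsto f(z)\,\xi_1\ot\xi_2$. It belongs to $\cN_\vfi$ by lemma \ref{diagonal} and lemma \ref{functionals}.4. We have $Z(c)=z$, so $\Phi(c)\neq0$. Therefore the core property fails.
\end{demo}

\begin{remark}\rm
In this example, take $B_1=B_2=C(\N\cup\{\infty\})$ and let $g_n^k$ be the characteristic function of $\{n\}$. Let $\la_0$ be the norm-strong closure of $\la_1\od\la_2$. It is a KSGNS-map and a proper restriction of $\la$.

Every $S\in\pi(A)'$ preserves the summands of $E$, and acts on the $j$-th one as a scalar $s_j$. If $(S,v)\in\la_0'$, it follows that $P_jv=s_jv_j$ for all $j$, and therefore $(S,v)\in\la'$. So $\la_0'=\la'$. By theorem \ref{construction}, $\la_0$ is not the KSGNS-map of a lower semi-continuous weight.

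Thus the definition of the tensor product by closure cannot be used for general weights. Likewise, the extension in corollary \ref{extension} can be larger than the closure.
\end{remark}

\section{Two examples concerning regularity.}

In this section, $(e_k)$ is the standard basis of $\ell^2$ and $p_k$ is the projection on $\C e_k$. A finite matrix is an operator on $\ell^2$ with finitely many non-zero entries. The first example shows that regularity is a real restriction, even for ordinary weights.

\begin{proposition}
There is a faithful densely defined lower semi-continuous weight on $A=C([0,1],\cK(\ell^2))$ which is not regular.
\end{proposition}
\begin{demo}
Let $(\eta_m)$ enumerate the vectors $e_k$ and $e_k+e_{k+1}$, $k\in\N$. Let $(O_j)_{j\in\N}$ be a base of non-empty open sets of $[0,1]$, and choose pairwise distinct points $t_{mj}\in O_j$. For each $m$, the set $\{t_{mj}\mid j\in\N\}$ is dense. Define
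\[
\vfi(x)=\sum_{m,j}2^{-j}\langle x(t_{mj})\eta_m,\eta_m\rangle\qquad(x\in A^+).
\]
This weight is faithful and lower semi-continuous. It is finite on $C([0,1],M_n(\C))^+$ for every $n$, so it is densely defined.

Suppose that $u$ is a member of a truncating net. It is a bounded, strongly$^*$ continuous operator valued function, and for some constant $C$,
\[
\vfi(u^*a^*au)\leq\vfi(a^*a)\quad\text{and}\quad\vfi(u^*a^*au)\leq C\|a\|^2\qquad(a\in\cN_\vfi).
\]
Fix $m,j$ and a finite matrix $x$ with $x\eta_m=0$. Take continuous functions $0\leq h_n\leq1$ with $h_n(t_{mj})=1$ which tend to $0$ at all other points, and put $a_n=h_nx$. By dominated convergence, $\vfi(a_n^*a_n)\to0$. The first inequality then gives $xu(t_{mj})\eta_m=0$.

The finitely supported vectors orthogonal to $\eta_m$ are dense in $\eta_m^\perp$. So $u(t_{mj})\eta_m\in\C\eta_m$. By continuity, $u(t)\eta_m\in\C\eta_m$ for all $t$ and $m$. By the choice of the $\eta_m$, this forces $u(t)=g(t)1$ for a continuous function $g$.

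Apply the second inequality to the constant functions $a=p_1+\cdots+p_n$ and let $n\to\infty$. This gives $\sum_{m,j}2^{-j}|g(t_{mj})|^2\leq C$. If $g\neq0$, then $|g|$ is bounded away from $0$ on some $O_j$, and the sum over $m$ diverges. So $u=0$, and a net of such elements cannot converge to $1$.
\end{demo}

In remark 7.28 of \cite{K} it is asked whether $\tilde{\cN}_\vfi=\hat{\cN}_\vfi$ for regular $\vfi$. Boundary conditions which vary discontinuously are a well known source of non-regular operators (see \cite{Pal} and \cite{KL}). We realize a discrete version of this idea as an operator $\la(a)$.

\begin{proposition}
Let $B=C(\N\cup\{\infty\},\cK(\ell^2))$. There is a strongly regular \cst-valued weight $\vfi$ from $c_0$ into $M(B)$ such that $1\in\tilde{\cN}_\vfi$ and $1\notin\hat{\cN}_\vfi$.
\end{proposition}
\begin{demo}
For odd $n$, let $s_n\in B$ be supported at $n$, with value $\xi\mapsto(\xi_1+\cdots+\xi_n)e_1$. Let $(r_j)_{j\in\N}$ enumerate these elements together with the constant functions $kp_k$, $k\in\N$. Let $c_0$ act diagonally on $E=\bigoplus_j\overline{r_jB}$. Denote the coordinate projections by $P_j$, and let $v_jb$ be $r_jb$, placed in the $j$-th summand.

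By theorem \ref{construction}, the set $\cS=\{(P_j,v_j)\}$ defines a weight $\vfi$, and $\cN_\vfi$ contains the finitely supported sequences. The characteristic functions $u_F$ of finite sets form a truncating net, with $S_F=\pi(u_F)$ and $\rho_F(x)=\sum_{j\in F}x_jr_j^*r_j$.

Put $t=\la(1)$. If $\xi=\la_\cS(1)b$, then $\xi=\lim_F\la(u_F)b$, so $S\xi=\lim_F\pi(u_F)vb=vb$ for all $(S,v)\in\la'$. Hence $t=\la_\cS(1)$. In other words, $tb=(r_jb)_j$, and $D(t)$ consists of the $b$ for which $\sum_jb^*r_j^*r_jb$ converges in norm.

This domain contains every function which is supported at one point of $\N$ and has a finite matrix as its value. It also contains the constant finite matrices whose columns all have sum zero. The finitely supported vectors with sum zero are dense in $\ell^2$. So $D(t)$ is dense and $1\in\tilde{\cN}_\vfi$.

Let $b\in D(t)$ and put $\xi^n=b(n)e_1$. Then $\sup_n\sum_{k>l}k^2|\xi_k^n|^2\to0$ as $l\to\infty$. By the Cauchy--Schwarz inequality, also $\sup_n\sum_{k>l}|\xi_k^n|\to0$. Therefore $\xi^n\to\xi^\infty$ in $\ell^1$. Since $\|s_nb\|\to0$, we conclude that
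\begin{equation}\label{eqsum}
\sum_k\langle b(\infty)e_1,e_k\rangle=0\qquad(b\in D(t)).
\end{equation}

If $t$ were regular, then $1+t^*t$ would be surjective (\cite{Lan}, chapter 9). So some $b\in D(t)$ would satisfy $\langle b,y\rangle+\langle tb,ty\rangle=\langle p_1,y\rangle$ for all $y\in D(t)$. Taking $y$ supported at an even $n$, with value $p_k$, we get $(1+k^2)p_kb(n)=p_kp_1$. So $b(n)=\frac12p_1$ for even $n$, and hence $b(\infty)=\frac12p_1$. This contradicts (\ref{eqsum}).
\end{demo}

\section{Appendix : Truncating nets in the bidual.}

Here we prove the lemma used in proposition \ref{positive}. It combines two standard techniques: the passage from a closable GNS-map to a normal weight (compare section 2 of \cite{KV} and appendix B of \cite{MNW}), and smearing with the modular group, by which Verding proved that KMS-weights are regular (\cite{Verd}, \cite{KMS}).

We need the following fact (\cite{Tak}, lemma VIII.3.18). If $\psi$ is a normal semi-finite faithful weight with modular group $\sigma$, and $h$ is self-adjoint and analytic for $\sigma$, then $\psi(hyh)\leq\|\sigma_{i/2}(h)\|^2\psi(y)$ for all $y\geq0$.

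\begin{lemma}\label{bidual}
Let $\pi$ be a non-degenerate representation of a \cst-algebra $A$ on a Hilbert space $H$. Let $N$ be a dense left ideal of $A$, and $\Gamma:N\to H$ a closable linear mapping with $\Gamma(xa)=\pi(x)\Gamma(a)$ for $x\in A$, $a\in N$. Denote by $G$ the weak$^*$ closure of its graph in $A^{**}\oplus H$. Then there are nets $(u_\alpha,w_\alpha)$ in $G$ and $(U_\alpha)$ in $\pi(A)'$ such that
\begin{enumerate}
\item $U_\alpha\Gamma(a)=\pi(a)w_\alpha$ for all $a\in N$;
\item $(u_\alpha)$ and $(U_\alpha)$ are bounded and converge $\sigma$-weakly to $1$.
\end{enumerate}
\end{lemma}
\begin{demo}
Put $M=A^{**}$ and extend $\pi$ normally. The intersection $G\cap(A\oplus H)$ is the weak closure of the graph of $\Gamma$, hence its norm closure. So $G$ is the graph of a linear mapping, which we still call $\Gamma$. By separate continuity of multiplication, $G$ is a left $M$-module. Thus the new domain $D$ is a $\sigma$-weakly dense left ideal of $M$.

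For $x\in M$, put $\psi(x^*x)=\|\Gamma(x)\|^2$ if $x\in D$, and $\psi(x^*x)=\infty$ otherwise. By polar decomposition this is well defined, and it is positively homogeneous.

If $y=y_1+y_2$ in $M^+$, write $y_k^{1/2}=r_ky^{1/2}$, with $r_1^*r_1+r_2^*r_2$ equal to the support of $y$. Then $y^{1/2}=\sum_kr_k^*y_k^{1/2}$. So $y^{1/2}\in D$ if and only if both $y_k^{1/2}\in D$, and in that case
\[
\psi(y_1)+\psi(y_2)=\sum_k\|\pi(r_k)\Gamma(y^{1/2})\|^2=\psi(y).
\]
If $y_\beta\uparrow y$ and $\psi(y_\beta)\leq C$, then $y_\beta^{1/2}\to y^{1/2}$ strongly, and $\Gamma(y_\beta^{1/2})$ has a weak cluster point of norm at most $C^{1/2}$. Since $G$ is closed, $\psi(y)\leq C$. Hence $\psi$ is a normal semi-finite weight.

The kernel of $\Gamma$ is a $\sigma$-weakly closed left ideal, say $M(1-p)$ with $p$ a projection. For $x\in D$ we have $xp\in D$ and $\Gamma(xp)=\Gamma(x)$. So the restriction of $\psi$ to $pMp$ is normal, semi-finite and faithful. Let $\sigma$ be its modular group. Choose positive elements $e_\alpha\uparrow p$ with $\psi(e_\alpha)<\infty$, and put
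\[
h_\alpha=\int\sigma_s(e_\alpha)\,d\gamma(s),
\]
where $\gamma$ is the probability measure with density proportional to $e^{-s^2}$. Then $h_\alpha\uparrow p$ and $\psi(h_\alpha^2)\leq\psi(h_\alpha)\leq\psi(e_\alpha)$. Moreover, $h_\alpha$ is analytic and $\|\sigma_{i/2}(h_\alpha)\|\leq e^{1/4}$.

Put $u_\alpha=h_\alpha+1-p\in D$ and $w_\alpha=\Gamma(u_\alpha)$. For $a\in N$,
\[
\|\pi(a)w_\alpha\|^2=\psi(h_\alpha pa^*ap\,h_\alpha)\leq e^{1/2}\,\|\Gamma(a)\|^2 .
\]
The closure $H_0$ of $\Gamma(N)$ reduces $\pi$ and contains $w_\alpha$. So condition 1 defines an operator $U_\alpha$ on $H_0$, which we extend by the identity on $H_0^\perp$. It commutes with $\pi(A)$ and has norm at most $e^{1/4}$.

Finally, $(au_\alpha,U_\alpha\Gamma(a))\in G$ and $au_\alpha\to a$ $\sigma$-weakly. So $\Gamma(a)$ is the only weak cluster point of the bounded net $(U_\alpha\Gamma(a))$. It follows that $U_\alpha\to1$ $\sigma$-weakly.
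\end{demo}

\begin{thebibliography}{99}

\bibitem{Comb} F. Combes, Poids sur une \cst-alg\`ebre. {\it J. Math. Pures Appl.} {\bf 47} (1968), 57--100.

\bibitem{Dav} A.M. Davie, The approximation problem for Banach spaces. {\it Bull. London Math. Soc.} {\bf 5} (1973), 261--266.

\bibitem{En} P. Enflo, A counterexample to the approximation problem in Banach spaces. {\it Acta Math.} {\bf 130} (1973), 309--317.

\bibitem{KL} J. Kaad and M. Lesch, A local global principle for regular operators in Hilbert \cst-modules. arXiv:1107.2372.

\bibitem{KVD} B.-J. Kahng and A. Van Daele, A class of \cst-algebraic locally compact quantum groupoids. Part I. Motivation and definition. arXiv:1711.00115.

\bibitem{Kr} J. Kraus, The slice map problem and approximation properties. {\it J. Funct. Anal.} {\bf 102} (1991), 116--155.

\bibitem{K} J. Kustermans, Regular \cst-valued weights. arXiv:funct-an/9703005. (The numbering used above is that of this preprint.)

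\bibitem{KMS} J. Kustermans, KMS-weights on \cst-algebras. arXiv:funct-an/9704008.

\bibitem{KV} J. Kustermans and S. Vaes, Weight theory for \cst-algebraic quantum groups. arXiv:math/9901063.

\bibitem{Lan} E.C. Lance, {\it Hilbert \cst-modules. A toolkit for operator algebraists.} London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach spaces I. Sequence spaces.} Springer, 1977.

\bibitem{MNW} T. Masuda, Y. Nakagami and S.L. Woronowicz, A \cst-algebraic framework for quantum groups. arXiv:math/0309338.

\bibitem{Pal} A. Pal, Regular operators on Hilbert \cst-modules. arXiv:math/9906169.

\bibitem{Tak} M. Takesaki, {\it Theory of operator algebras II.} Springer, 2003.

\bibitem{Verd} J. Verding, {\it Weights on \cst-algebras.} Ph.D. thesis, K.U. Leuven, 1995.

\end{thebibliography}

\end{document}
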